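\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\val}{\operatorname{val}}
\newcommand{\nak}{\operatorname{nak}}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\col}{\operatorname{col}}

\begin{document}
\title{On the classes of the Ellingsrud--Str\o mme cells in Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
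\maketitle

\section*{Abstract}
Let $S$ be the complex affine plane. Ellingsrud and Str\o mme gave cell decompositions of the Hilbert scheme $S^{[n]}$, of the locus of subschemes supported on a line, and of the locus $S^{[n]}_0$ of subschemes supported at a point. The classes of the cell closures in Nakajima's basis are known in the first two cases. We compute them in the third case: they are the theta functions of a cluster algebra whose initial variables are Hankel determinants in the creation operators. We deduce an equivariant base change formula for a cellular basis of the Chow ring of $(\p^2)^{[n]}$. Its restriction to the affine plane is the formula of Chaput and Evain.

\section*{Introduction}

The Chow ring of the Hilbert scheme of points of $\p^2$ has two kinds of geometric bases. The basis of Nakajima and Grojnowski \cite{Na1,Gr} is obtained by applying creation operators $q_k(\alpha)$ to the vacuum. The basis of Ellingsrud and Str\o mme \cite{ES1,ES2} comes from a cell decomposition. They cut $\p^2$ into an affine plane, an affine line and a point $O$, and they pave the locus of subschemes supported on each piece. This gives three families of cells indexed by partitions, whose closures we denote by $ES_\lambda$, $W_\mu$ and $C_\nu$.

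For the line, Nakajima showed that $[W_\mu]$ is a monomial symmetric function when the creation operators are read as power sums \cite{Na1,Na2}. For the affine plane, Chaput and Evain computed the equivariant class of $ES_\lambda$ and deduced that its classical class is a multiple of a single Nakajima class \cite[Section 6]{CE}. On $\p^2$, Lederer proved that the intersection matrix of the cellular basis is unitriangular \cite{Le}. We know of no earlier formula for the classes of the punctual cells $C_\nu$ in general.

\medskip

In this work we compute $[C_\nu]$ for every partition $\nu$. The base change is no longer diagonal. Put $p_k=q_k(O)$ and
\begin{equation}\label{equ:hankel}
H_{2r-1}=\det(p_{i+j-1})_{1\le i,j\le r}\ ,\qquad H_{2r}=\det(p_{i+j})_{1\le i,j\le r}\ .
\end{equation}
These determinants form a seed of a cluster algebra, with exchange relations
$H_kH_k'=H_{k+2}H_{k-1}^2+H_{k+1}^2H_{k-2}$
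(see \cite{GSV} for cluster structures on Hankel determinants). Our main result is that \emph{the classical class of $C_\nu$ is the theta function $\vartheta_\nu$ of Gross, Hacking, Keel and Kontsevich} for this seed (Theorem \ref{theo:main} and Corollary \ref{coro:punctual}). Thus $[C_\nu]$ is a finite sum of Laurent monomials in the $H_k$, indexed by broken lines.

The difficulty is that we have no description of the boundary of a punctual cell. We study instead the collision of two cells. In Section \ref{sec:ring} we show that collisions make the cycles $C_\nu$ a basis of a polynomial ring. In Section \ref{sec:support} we attach to a collision the roots of some Hurwitz determinants, and we build piecewise linear paths from their valuations. This forces many structure constants to vanish (Theorem \ref{theo:tropical}). In Section \ref{sec:theta} we show that this vanishing, together with one family of quadratic relations, identifies the basis.

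The collision product is modelled on the fusion of Mirkovi\'c--Vilonen cycles \cite{AK,BKK}, for which a link with cluster algebras was conjectured by Anderson and Kogan. Goncharov and Shen attached such cycles to tropical points \cite{GS}. The idea of reading broken lines on a non-archimedean disc is due to Keel and Yu \cite{KY}. We use these works only as a guide.

Finally, in Section \ref{sec:base}, we put the three families together and give the equivariant class of every cell of a decomposition of $(\p^2)^{[n]}$ (Theorem \ref{theo:P2}). The formula of Chaput and Evain is the restriction of the case $\mu=\nu=\emptyset$.

Two questions are left open. Like \cite{CE}, we only treat the lexicographic cells, not the Bia\l ynicki-Birula cells of an arbitrary one-parameter subgroup. Moreover, the decomposition of $(\p^2)^{[n]}$ depends on the order of the coordinates on the open piece, and our order is opposite to that of \cite{Le}. For the order of \cite{Le}, our formula gives the classical class only when $\lambda$ or $\nu$ is empty.

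\tableofcontents

\section{The cells of Ellingsrud and Str\o mme}\label{sec:cells}

We work over $\C$. Let $S=\operatorname{Spec}\C[x,y]$, with origin $O$ and the usual action of the $2$-dimensional torus $T$. As in \cite{CE}, we write $A_T^*(pt)=\Z[U,V]$, where the lines $x=0$ and $y=0$ have classes $-U$ and $-V$.

A partition $\lambda$ has weight $|\lambda|$, length $l(\lambda)$ and multiplicities $m_j(\lambda)$. We put
$$u_\lambda=\prod_j m_j(\lambda)!\ ,\qquad z_\lambda=u_\lambda\prod_i\lambda_i\ ,\qquad d_j(\lambda)=\sum_i\min(\lambda_i,j)\ .$$
Throughout, \emph{$\mu+\nu$ denotes the union of the parts of $\mu$ and $\nu$}, so that $m_j$ and $d_j$ are additive.

For a finite subscheme $z\subset S$ with ideal $I$, let $d_j(z)=\dim \C[x,y]/(I+(y^j))$. This function is upper semicontinuous and additive on disjoint unions. If $z$ is supported on the line $y=0$, its \emph{type} is the Jordan type $\lambda$ of $y$ acting on $\cO_z$. It is characterized by $d_j(z)=d_j(\lambda)$ for all $j$.

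For $|\lambda|=n$, the following subsets of $S^{[n]}$ are affine spaces \cite{ES1,ES2,Hu}. We denote their closures by the same symbols without the circle.
\begin{itemize}
\item The cell $ES^\circ_\lambda$ of \cite[Section 3]{CE}, of dimension $n+l(\lambda)$. Its general member consists of $\lambda_1,\lambda_2,\dots$ points on $l(\lambda)$ distinct vertical lines.
\item The set $W^\circ_\lambda$ of subschemes of type $\lambda$ supported on $y=0$, of dimension $n$. Its general member has $l(\lambda)$ connected components, of lengths $\lambda_i$.
\item The set $C^\circ_\lambda=W^\circ_\lambda\cap S^{[n]}_0$, of dimension $n-l(\lambda)$.
\end{itemize}
By Brian\c con's theorem \cite{Br}, $C_{(n)}=S_0^{[n]}$.

For $I\in W^\circ_\lambda$ there are monic polynomials $a_j\in\C[x]$ of degree $m_j(\lambda)$ such that
$$(I+(y^{j-1}))/(I+(y^j))\simeq \C[x]/(a_ja_{j+1}\cdots).$$
The resulting map
\begin{equation}\label{equ:BB}
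W^\circ_\lambda\longrightarrow\textstyle\prod_j \operatorname{Sym}^{m_j(\lambda)}\A^1
\end{equation}
is the projection of a Bia\l ynicki-Birula stratum to its fixed component, for the subtorus which rescales $y$ \cite[Section 4]{Na2}. Hence it is a locally trivial fibration in affine spaces \cite{BB}.

\section{The ring of punctual cycles}\label{sec:ring}

Let $\Lambda$ be the free abelian group on the varieties $C_\lambda$, for all partitions $\lambda$. We write $z+s$ for the translate of a subscheme $z$ by $(s,0)$.

Let $\mu^1,\dots,\mu^r$ be partitions, and let $\mu=\sum\mu^i$ have weight $n$ and length $l$. Let $Z=Z(\mu^1,\dots,\mu^r)\subset S^{[n]}\times\A^r$ be the closure of the set of points $(\coprod_i(z_i+s_i),s)$ with $z_i\in C^\circ_{\mu^i}$ and the $s_i$ distinct.

\begin{lemm}\label{lem:fibers}
The fibers of the proper map $Z\to\A^r$ have pure dimension $n-l$. Each component of the fiber over $0$ is a variety $C_\lambda$ with $l(\lambda)=l$ and $d_j(\lambda)\ge d_j(\mu)$ for all $j$.
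\end{lemm}
\begin{proof}
A subscheme in the fiber over $s$ has cycle $\sum|\mu^i|\,(s_i,0)$, and it satisfies $d_j\ge d_j(\mu)$ by semicontinuity. So the fiber is covered by finitely many products of translated punctual cells, each of dimension $n-d_1\le n-l$. Since $Z$ is irreducible of dimension $n-l+r$, every component of a fiber has dimension at least $n-l$.
\end{proof}

It follows that $Z$ meets $S^{[n]}\times\Pi$ properly for every linear subspace $\Pi\subset\A^r$, and that every component of the intersection dominates $\Pi$.

\begin{defi}
The product $C_{\mu^1}\cdots C_{\mu^r}\in\Lambda$ is the intersection cycle of $Z$ with $S^{[n]}\times\{0\}$.
\end{defi}

This product is symmetric in the factors. To compute it, we may first intersect with $s_1=\dots=s_{r-1}=0$. Near a point of this line with $s_r\ne0$, the variety $Z$ is the product of $Z(\mu^1,\dots,\mu^{r-1})$ and $Z(\mu^r)$. For $r=2$, this shows that $C_\mu C_\nu$ is the fiber at $s=0$ of
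$$Z_{\mu,\nu}=\overline{\{(z\amalg(z'+s),s)\ :\ z\in C^\circ_\mu,\ z'\in C^\circ_\nu,\ s\ne0\}}\ .$$
For general $r$, it shows that the product equals $(C_{\mu^1}\cdots C_{\mu^{r-1}})C_{\mu^r}$. Thus $\Lambda$ is a commutative and associative ring. From now on $p_k$ denotes the cycle $C_{(k)}$, and $p_\rho=\prod_i p_{\rho_i}$.

\begin{prop}\label{pro:ring}
\begin{enumerate}
\item The coefficient of $C_{\mu+\nu}$ in $C_\mu C_\nu$ is $1$.
\item We have $\Lambda=\Z[p_1,p_2,\dots]$. The matrix expressing the $p_\rho$ in the $C_\lambda$ is unitriangular for the dominance order, with non negative entries.
\item For $j\ge2$, we have $p_{j+1}p_{j-1}=C_{(j+1,j-1)}+C_{(j,j)}$.
\end{enumerate}
\end{prop}
\begin{proof}
Pull back the fibration (\ref{equ:BB}) for $\lambda=\mu+\nu$ along the curve $s\mapsto (x^{m_j(\mu)}(x-s)^{m_j(\nu)})_j$. The result is an irreducible locally closed subset of $S^{[n]}\times\A^1$, smooth over $\A^1$, with special fiber $C^\circ_{\mu+\nu}$. Over $s\neq0$ it is the set whose closure is $Z_{\mu,\nu}$. So it is open in $Z_{\mu,\nu}$, which proves the first point. The second point follows from the first and Lemma \ref{lem:fibers}.

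By the same results, $p_j^2=C_{(j,j)}$ and $p_{j+1}p_{j-1}=C_{(j+1,j-1)}+e\,C_{(j,j)}$ for some integer $e$. We find $e$ using the tautological bundles $\cO^{[n]}$. On $C_{(k)}$, the section $x$ of $\cO^{[k]}/\cO\cdot1$ vanishes only at the ideal $(x,y^k)$. It vanishes transversally, as one sees in the chart $(x-\sum_{0<i<k}t_iy^i,\,y^k)$. So $c_{k-1}(\cO^{[k]})$ has degree $1$ on $p_k$. Degrees are constant in the proper family $Z_{(a),(b)}$, hence $c_{n-2}(\cO^{[n]})$ has degree $1$ on $p_ap_b$, where $n=a+b$.

On a curvilinear scheme, the Jordan blocks of $y$ differ in size by at most one. So if $a-b\ge2$, all the ideals of $C_{(a,b)}$ are contained in $(x,y)^2$. Then $\cO^{[n]}$ has a trivial quotient of rank $3$ on $C_{(a,b)}$, and $c_{n-2}(\cO^{[n]})$ vanishes there. Taking degrees gives $e=1$.
\end{proof}

\section{Support of the structure constants}\label{sec:support}

\subsection{Paths in the lattice of partitions}

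Fix $N\ge3$. Let $M=\Z^N$, with coordinates $m_1,\dots,m_N$. We identify $\cP=\N^N$ with the set of partitions whose parts are at most $N$. The $d_j$ extend to linear forms on $M$, with $d_0=0$, $d_{N+1}=d_N$ and $m_j=2d_j-d_{j-1}-d_{j+1}$. In particular $d_1,\dots,d_N$ are also coordinates on $M$.

For $2\le j\le N-1$, let $\epsilon_j=(j,j)-(j+1,j-1)\in M$, so that $d_i(\epsilon_j)=\delta_{ij}$. Let $B=\bigoplus_j\N\epsilon_j$, ordered coordinatewise. By Lemma \ref{lem:fibers}, for $\mu,\nu\in\cP$ we can write
$$C_\mu C_\nu=\sum_{\beta\in B}a(\mu,\nu,\beta)\,C_{\mu+\nu+\beta}\ ,$$
where $a(\mu,\nu,0)=1$, and $a(\mu,\nu,\beta)=0$ if $\mu+\nu+\beta\notin\cP$.

Define a biadditive pairing $\omega$ on $B\times M_\R$ by
\begin{equation}\label{equ:omega}
\omega(\epsilon_j,\cdot)=m_{j-1}-m_{j+1}=d_{j+2}-2d_{j+1}+2d_{j-1}-d_{j-2}\ .
\end{equation}
The second expression shows that $\omega$ is skew-symmetric on $B\times B$. For $\gamma\ne0$, let $\gamma^\perp\subset M_\R$ be the kernel of $\omega(\gamma,\cdot)$. The forms (\ref{equ:omega}) are independent, so $\gamma^\perp$ is a hyperplane which determines $\gamma$ up to a positive scalar.

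Let $\beta\in B\setminus\{0\}$, and consider the arrangement of the hyperplanes $\gamma^\perp$ for $0<\gamma\le\beta$. Its \emph{chambers} are the connected components of the complement. Its \emph{facets} are the connected components of the set of points lying on exactly one hyperplane. A facet $F$ is \emph{inert} if $F\subset\beta^\perp$, $\beta\in\overline F$, and $\beta$ is not a multiple of any $\epsilon_j$.

\begin{defi}\label{def:tropical}
Let $0\le\gamma\le\beta$. A \emph{path of type $(\mu,\gamma)$} is a continuous piecewise linear map $[0,\infty)\to M_\R$ with initial velocity $\mu+\gamma$ and final velocity $\mu$, such that at each corner $P$:
\begin{itemize}
\item the velocity decreases by some $\delta\in B\setminus\{0\}$ with $P\in\delta^\perp$;
\item $P$ does not lie on an inert facet.
\end{itemize}
A function $c$ on $\cP\times\cP\times B$ is \emph{tropical} if the following holds for all $\beta\neq0$. If $c(\mu,\nu,\beta)\ne0$ and $\mu+\nu+\beta$ lies in a chamber $\sigma$, then there are paths of types $(\mu,\beta')$ and $(\nu,\beta'')$, both starting in $\sigma$, with $\beta'+\beta''=\beta$.
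\end{defi}

Our goal in this section is to prove that the function $a$ is tropical.

\subsection{Hurwitz determinants}

Let $f=\sum f_iy^i$ and $g=\sum g_iy^i$, and let $r_1,r_2,r_3,\dots$ be the sequence $f,g,yf,yg,y^2f,\dots$ The Hurwitz determinant $\Delta_j(f,g)$ is the determinant of the coefficients of $1,y,\dots,y^{j-1}$ in $r_1,\dots,r_j$. We put $\Delta_0=1$.

\begin{lemm}\label{lem:hurwitz}
Regard the $f_i$ and $g_i$ as indeterminates.
\begin{enumerate}
\item For $j\ge2$, $\Delta_j$ divides $\Delta_{j-1}^2\Delta_{j+2}+\Delta_{j-2}\Delta_{j+1}^2$.
\item For $1\le i<j$, the locus $\Delta_i=\Delta_j=0$ has codimension at least $2$.
\end{enumerate}
\end{lemm}
\begin{proof}
For $j\ge2$, the coefficient of $g_{j-1}$ in $\Delta_j$ is $\pm f_0\Delta_{j-2}$. By induction, $\Delta_j$ is non zero and involves $g_{j-1}$.

Over the field $\Q(f_i,g_i)$, let $b_j$ be the unique element of $r_j+\langle r_1,\dots,r_{j-1}\rangle$ divisible by $y^{j-1}$. By Cramer's rule, $\Delta_{j-1}b_j=\Delta_jy^{j-1}+E_jy^j+\cdots$ for a polynomial $E_j$. The element $yb_j-b_{j+2}$ lies in $\langle r_1,\dots,r_{j+1}\rangle$ and is divisible by $y^j$, so it is proportional to $b_{j+1}$. Comparing the coefficients of $y^j$ and $y^{j+1}$ gives
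$$E_j\Delta_{j+1}-E_{j+1}\Delta_j=\Delta_{j-1}\Delta_{j+2}\ .$$
These relations for $j$ and $j-1$ yield the first point:
$$\Delta_{j-1}^2\Delta_{j+2}+\Delta_{j-2}\Delta_{j+1}^2=\Delta_j\,(E_{j-1}\Delta_{j+1}-E_{j+1}\Delta_{j-1})\ .$$

We have $\Delta_j=0$ if and only if $A_1f+A_2g\equiv0 \bmod y^j$ for a non zero pair of polynomials with $\deg A_1<j/2$ and $\deg A_2<(j-1)/2$. Up to scalars these pairs form a $\p^{j-1}$. Those which vanish to order exactly $e$ at $y=0$ form an irreducible subset of codimension $2e$, and each of them imposes $j-e$ independent linear conditions on $(f,g)$. So they account for an irreducible set of pairs $(f,g)$ of codimension at least $1+e$. Hence the hypersurface $\Delta_j=0$ is irreducible. It differs from the hypersurface $\Delta_i=0$, because $\Delta_i$ does not involve $g_{j-1}$.
\end{proof}

For $f,g\in\C[x,y]$, the $\Delta_j(f,g)$ are polynomials in $x$. For $j\le N+1$ they only depend on $(f,g)$ modulo $y^{N+1}$. The connected group $\cG=GL_2(\C[y]/y^{N+1})$ acts on these truncated pairs.

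\begin{lemm}\label{lem:regular}
Let $\mu\in\cP$. There is a dense open subset $C_\mu^{reg}\subset C_\mu^\circ$ with the following property. Let $I$ be a point of $C_\mu^{reg}$ over an algebraically closed field $\K\supset\C$. Then $I$ is generated at the origin by two polynomials. For any such generators $f,g$ and for general $G\in\cG(\K)$, the polynomial $\Delta_j(G(f,g))$ vanishes at $x=0$ to order exactly $d_j(\mu)$, for all $j\le N+1$.
\end{lemm}
\begin{proof}
For $I\in C_\mu^\circ$, the image of $I$ in $\K[x,y]/(y^j)=\K[x]^j$ is a submodule whose quotient has length $d_j(\mu)$ and is supported at $x=0$. Therefore
\begin{equation}\label{equ:div}
\text{the determinant of any $j$ elements of this image is divisible by $x^{d_j(\mu)}$.}
\end{equation}

Write $m_j=m_j(\mu)$, with $m_{N+1}=0$. Put $b_{N+3}=y^{N+2}$, $b_{N+2}=y^{N+1}$, and define $b_{N+1},\dots,b_1$ by $yb_j=x^{m_j}b_{j+1}+b_{j+2}$. Then $b_j$ is a polynomial congruent to $x^{m_j+\dots+m_N}y^{j-1}$ modulo $y^j$. The recursion shows that the ideal $J=(b_1,b_2)$ equals $\sum_{j\le N+1}\C[x]b_j+(y^{N+1})$, so $J\in C^\circ_\mu$. It also shows that $b_j\in r_j+\sum_{i<j}\C[x]r_i$ for the pair $(b_1,b_2)$. Hence $\Delta_j(b_1,b_2)=x^{d_j(\mu)}$ for $j\le N+1$.

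Extend $b_1,b_2$ to sections $f',g'$ of the universal ideal over $C^\circ_\mu$. On a neighborhood $C_\mu^{reg}$ of $J$, they generate the ideal at the origin by Nakayama's lemma, and $\Delta_j(f',g')$ has order $d_j(\mu)$ by (\ref{equ:div}).

If $f,g$ are other generators of $I\in C_\mu^{reg}$ at the origin, then $(f',g')=G(x,y)(f,g)$ for a matrix $G$ over $\K[[x,y]]$. The pair $G(0,y)(f,g)$ is congruent to $(f',g')$ modulo $xI$. By (\ref{equ:div}) and multilinearity, its determinants also have orders $d_j(\mu)$. So the required condition defines a non empty open set of matrices over $\K[y]/y^{N+1}$, and this set meets $\cG(\K)$.
\end{proof}

\subsection{Application to collisions}

\begin{theo}\label{theo:tropical}
The function $a$ is tropical.
\end{theo}
\begin{proof}
Suppose that $\beta\ne0$, that $a(\mu,\nu,\beta)\ne0$, and that $\lambda=\mu+\nu+\beta$ lies in a chamber $\sigma$. Let $\K$ be an algebraic closure of $\C((t))$, with valuation $\val$. For $w\in\K$ and $\tau\ge0$, let $D(w,\tau)=\{w':\val(w'-w)>\tau\}$. Put $D=D(0,0)$.

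\smallskip\noindent\textbf{Choice of generators.}
Since $C_\lambda\times\{0\}$ lies in the irreducible variety $Z_{\mu,\nu}$, there is a $\C[[t]]$-point of $Z_{\mu,\nu}$ whose closed point lies in $C_\lambda^{reg}\times\{0\}$ and whose generic point is $(z\amalg(z'+s),s)$, with $z\in C_\mu^{reg}(\K)$, $z'\in C_\nu^{reg}(\K)$ and $s\in D\setminus\{0\}$. Let $I\subset\C[[t]][x,y]$ be the corresponding ideal. Lift two generators at the origin of its special fiber to $f,g\in I$. By Nakayama's lemma, $hI\subset(f,g)$ for some $h$ which does not vanish at $t=x=y=0$. So $f$ and $g$ generate $I\otimes\K$ at every point $(w,0)$ with $w\in D$. In particular, they do not both vanish at $(w,0)$ if $w\in D\setminus\{0,s\}$.

The group $\cG$ is transitive on the pairs of truncated series in $y$ whose constant terms are not both zero, and $\cG(\C)$ is dense in $\cG(\K)$. Replace $(f,g)$ by its image under a general element of $\cG(\C)$. By Kleiman's theorem \cite{Kl} and Lemma \ref{lem:hurwitz}, no $w\in D\setminus\{0,s\}$ is a root of two of the polynomials $\Delta_1,\dots,\Delta_{N+1}\in\C[[t]][x]$. By Lemma \ref{lem:regular}, $\Delta_j$ has order $d_j(\mu)$ at $0$ and order $d_j(\nu)$ at $s$, and its reduction modulo $t$ has order $d_j(\lambda)$ at $0$. The last fact implies that $\Delta_j$ is the product of $d_j(\lambda)$ factors $x-w$ with $w\in D$ and of a polynomial whose values on $D$ have valuation $0$.

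Let $R$ be the set of roots of $\Delta_1\cdots\Delta_{N+1}$ in $D\setminus\{0,s\}$. With multiplicities, $\Delta_j$ has $d_j(\beta)$ roots in $R$, hence none unless $2\le j\le N-1$. If $w\in R$ is a root of $\Delta_j$ of order $e$, put $\chi(w)=e\,\epsilon_j$. Then $\sum_{w\in R}\chi(w)=\beta$. Put also $\chi(0)=\mu$, $\chi(s)=\nu$ and $R'=R\cup\{0,s\}$.

\smallskip\noindent\textbf{Relations between the roots.}
Let $w\in R$ be a root of $\Delta_j$. For $i\neq j$ with $0\le i\le N+1$ we have
$$\val\Delta_i(w)=\sum_{w'\in R'\setminus\{w\}}d_i(\chi(w'))\val(w-w').$$
By Lemma \ref{lem:hurwitz}, $\Delta_{j-1}^2\Delta_{j+2}$ and $\Delta_{j-2}\Delta_{j+1}^2$ take opposite non zero values at $w$. Taking valuations and using (\ref{equ:omega}), we get
\begin{equation}\label{equ:roots}
\sum_{w'\in R'\setminus\{w\}}\omega(\chi(w),\chi(w'))\,\val(w-w')=0\qquad\text{for all }w\in R.
\end{equation}
For $w\in R'$ and $\tau\ge0$, put
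$$P(w,\tau)=\sum_{w'\in R'}\min(\tau,\val(w-w'))\,\chi(w')\ ,\qquad \chi(w,\tau)=\sum_{w'\in R'\cap D(w,\tau)}\chi(w')\ .$$
The map $\tau\mapsto P(w,\tau)$ is piecewise linear, with right derivative $\chi(w,\tau)$. Call the disc $D(w,\tau)$ \emph{free} if $w\in R$ and the disc contains neither $0$ nor $s$. In this case $0<\chi(w,\tau)\le\beta$. We claim that for a free disc,
\begin{equation}\label{equ:free}
P(w,\tau)\in\chi(w,\tau)^\perp\ ,\ \text{and $P(w,\tau)$ lies on no inert facet.}
\end{equation}

Put $\gamma=\chi(w,\tau)$ and add the relations (\ref{equ:roots}) for all the roots in the disc. The terms involving two roots in the disc cancel by skew-symmetry. For $w'$ outside the disc, $\val(\cdot-w')$ is constant on the disc and at most $\tau$. So the sum reads $\omega(\gamma,P(w,\tau)-\tau\gamma)=0$. Since $\omega(\gamma,\gamma)=0$, the first assertion follows.

Suppose that $P(w,\tau)$ lies on an inert facet $F$. The discs $D(w,\tau')$ with $\tau'\ge\tau$ are free. Whenever $P(w,\tau')\in F$, the first assertion shows that $\chi(w,\tau')$ is a positive multiple of $\beta$, so it lies in $\overline F$. Since $F+\overline F\subset F$, induction on the linear pieces gives $P(w,\tau')\in F$ for all $\tau'\ge\tau$. For large $\tau'$ we find that $\beta$ is proportional to $\chi(w)$, hence to some $\epsilon_j$. This contradicts inertness and proves (\ref{equ:free}).

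\smallskip\noindent\textbf{The two paths.}
Let $\tau_0=\val(s)$. We first check that $R\subset D(0,\tau_0)\cup D(s,\tau_0)$. If not, choose $w\in R$ outside these two discs with $\tau=\val(w)$ minimal. Then $0<\tau\le\tau_0$ and $D(w,\tau)$ is free. All the points of $R'$ have valuation at least $\tau$, so $P(w,\tau)=\tau\lambda\in\sigma$. This contradicts (\ref{equ:free}).

Thus $\chi(0,\tau_0)=\mu+\beta'$ and $\chi(s,\tau_0)=\nu+\beta''$ with $\beta'+\beta''=\beta$. The map $\tau\mapsto P(0,\tau)$, for $\tau\ge\tau_0$, starts at $\tau_0\lambda\in\sigma$ with velocity $\mu+\beta'$ and ends with velocity $\mu$. At a corner $\tau>\tau_0$, the velocity decreases by the sum of the $\chi(w)$ over the roots of valuation $\tau$. These roots are distributed among free discs $D(w,\tau)$, and $P(w,\tau)=P(0,\tau)$ for each of them. By (\ref{equ:free}), we have a path of type $(\mu,\beta')$. In the same way, $\tau\mapsto P(s,\tau)$ is a path of type $(\nu,\beta'')$ starting at $\tau_0\lambda$.
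\end{proof}

\section{Theta functions}\label{sec:theta}

\subsection{Broken lines}

Let $\eta_k$ be the partition $(k,k-2,k-4,\dots)$, with $\eta_0=\eta_{-1}=\emptyset$. Then $\eta_1,\dots,\eta_N$ is the basis of $M$ dual to the forms $m_k-m_{k+2}$ (with $m_j=0$ for $j>N$), and
$$\epsilon_{k+1}=-\eta_{k+2}+2\eta_{k+1}-2\eta_{k-1}+\eta_{k-2}\qquad(1\le k\le N-2).$$
So our data form a skew-symmetric seed with cluster variables $X^{\eta_1},\dots,X^{\eta_N}$, the last two being frozen. It satisfies the injectivity assumption of \cite{GHKK}, since the $\epsilon_j$ are independent. We recall what we need from that paper. We work in the ring $\widehat A=\Q[M]\otimes_{\Q[B]}\Q[[B]]$.

A \emph{wall} is a closed convex rational polyhedral cone $\mathfrak d$ spanning a hyperplane $\gamma^\perp$, with $\gamma\in B$ primitive, together with a series $\varphi\in1+X^\gamma\Q[[X^\gamma]]$. It is \emph{incoming} if $\gamma\in\mathfrak d$. Crossing it from the side $\omega(\gamma,\cdot)>0$ acts by $X^v\mapsto X^v\varphi^{\omega(\gamma,v)}$. A collection of walls, finite at each order, is \emph{consistent} if the composition of these maps along any general loop is the identity. By \cite[Theorem 1.12]{GHKK}, there is a consistent collection, unique up to equivalence, whose incoming walls are exactly the $(\epsilon_j^\perp,1+X^{\epsilon_j})$. It is constructed order by order.

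We run broken lines backwards. A \emph{broken line} for $v\in M\setminus\{0\}$ is then a piecewise linear half-line with final velocity $v$, which starts at a general point and meets the walls only at their general points. At a point of $\gamma^\perp$, let $\varphi$ be the product of the series of the walls through it. There the velocity may change from $v'+\delta$ to $v'$, with a weight equal to the coefficient of $X^\delta$ in $\varphi^{|\omega(\gamma,v')|}$. The weight of the line is the product of these weights. The \emph{theta function} is
$$\vartheta_v=\sum(\text{weight})\cdot X^{\text{initial velocity}}\ \in\ X^v\Big(1+\sum_j X^{\epsilon_j}\Q[[B]]\Big),$$
where the sum is over the broken lines for $v$ starting at a fixed general point at which all the $\omega(\epsilon_j,\cdot)$ are positive. One sets $\vartheta_0=1$. We use two facts.
\begin{itemize}
\item[(A)] We have $\vartheta_u\vartheta_v=\sum_{\beta\in B}b(u,v,\beta)\,\vartheta_{u+v+\beta}$ with $b(u,v,0)=1$. For $u,v\neq0$, $b(u,v,\beta)$ is the weighted number of pairs of broken lines for $u$ and $v$ which start at a fixed general point close to $u+v+\beta$ and whose initial velocities add up to $u+v+\beta$. This is \cite[Definition-Lemma 6.2, Proposition 6.4]{GHKK}, with the principal coefficients set to $1$.
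\item[(B)] Cluster monomials are theta functions \cite[Theorem 4.9]{GHKK}. In particular $\vartheta_{\eta_k}=X^{\eta_k}$, and $\vartheta_v=X^v(1+X^{\epsilon_{k+1}})$ for $v=\eta_{k+2}-\eta_k+2\eta_{k-1}$.
\end{itemize}

\begin{lemm}\label{lem:b}
The function $b$ is tropical. Moreover $b((j+1),(j-1),r\epsilon_j)$ equals $1$ for $r=1$ and $0$ for $r\ge2$.
\end{lemm}
\begin{proof}
Fix $\beta\neq0$ and work modulo the monomials $X^\gamma$ with $\gamma\not\le\beta$. Finitely many walls remain, and they lie in the hyperplanes of the arrangement. For a general point $P$ of a facet $F$, let $\varphi_P$ be the product of the series of the walls through $P$. Consistency along a loop which crosses $F$ at $P$ and comes back at $P'$ gives $\varphi_P=\varphi_{P'}$.

Suppose that $F$ is inert and $\varphi_P\ne1$. Then $\overline F$ is covered by finitely many closed walls in $\beta^\perp$. One of them contains $\beta$ and is therefore incoming, which is impossible. So the broken lines counted by $b(\mu,\nu,\beta)$ do not bend on inert facets, and they are paths in the sense of Definition \ref{def:tropical}. By (A), $b$ is tropical.

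If $\beta=r\epsilon_j$, the only facet is $\epsilon_j^\perp$, and taking $P$ close to $\epsilon_j$ gives $\varphi_P=1+X^{\epsilon_j}$. The form $\omega(\epsilon_j,\cdot)$ takes the values $-1$, $1$ and $0$ on $(j+1)$, $(j-1)$ and $\epsilon_j$. So exactly one of the two lines crosses $\epsilon_j^\perp$, and it does so once, with exponent $1$.
\end{proof}

\subsection{Comparison of the two bases}

The $C_\mu$ with $\mu\in\cP$ form a basis of $\Z[p_1,\dots,p_N]$. Let $\iota:\Z[p_1,\dots,p_N]\to\widehat A$ be the ring homomorphism with $\iota(p_k)=\vartheta_{(k)}$.

\begin{prop}\label{pro:comparison}
We have $\iota(C_\mu)=\vartheta_\mu$ for all $\mu\in\cP$.
\end{prop}
\begin{proof}
By Proposition \ref{pro:ring}, there is a unique formal expansion $\iota(C_\mu)=\sum_{\beta\in B}e(\mu,\beta)\vartheta_{\mu+\beta}$, and $e(\mu,0)=1$. Suppose that the proposition is false. Choose a minimal $\beta\ne0$ such that the function $e=e(\cdot,\beta)$ is not identically zero on $\cP$. By the definition of $\iota$, $e$ vanishes on the partitions with one part. Comparing the coefficients of $\vartheta_{\mu+\nu+\beta}$ in $\iota(C_\mu C_\nu)$ and in $\iota(C_\mu)\iota(C_\nu)$, we get by minimality
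\begin{equation}\label{equ:cocycle}
a(\mu,\nu,\beta)-b(\mu,\nu,\beta)=e(\mu)+e(\nu)-e(\mu+\nu).
\end{equation}

Say that $\nu\in\cP$ is \emph{deep} in a chamber $\sigma$ if $\nu+\gamma\in\sigma$ for all $0\le\gamma\le\beta$. In that case a path of type $(\nu,\gamma)$ starting in $\sigma$ stays in $\sigma$, so it has no corner and $\gamma=0$. The partition $(N,N-1,\dots,1)$ lies on all the hyperplanes and has all its $m_j$ positive. Hence $\sigma$ contains a lattice point $\kappa$ with all $m_j(\kappa)>0$. For every $v\in M$, $v+n\kappa$ is a deep partition when $n$ is large. In particular the deep partitions form a semigroup which generates $M$.

\smallskip\noindent\textbf{Inside a chamber.}
Let $\mu\in\cP$ with $\mu+\beta\in\overline\sigma$, and let $\nu$ be deep in $\sigma$. Then $\mu+\nu+\beta\in\sigma$. If $a(\mu,\nu,\beta)$ or $b(\mu,\nu,\beta)$ were non zero, Theorem \ref{theo:tropical} or Lemma \ref{lem:b} would give a path of type $(\mu,\beta)$ starting in $\sigma$. Its initial velocity lies in $\overline\sigma$, so it never reaches a first corner. This is absurd since $\beta\ne0$. Thus $e(\mu+\nu)=e(\mu)+e(\nu)$ by (\ref{equ:cocycle}).

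In particular $e$ is additive on the deep partitions, where it agrees with a unique linear form $e_\sigma$. Choosing $\nu$ such that $\mu+\nu$ is also deep, we obtain
\begin{equation}\label{equ:linear}
e(\mu)=e_\sigma(\mu)\qquad\text{whenever }\mu\in\cP\text{ and }\mu+\beta\in\overline\sigma.
\end{equation}

\smallskip\noindent\textbf{Across a facet.}
Let $\sigma$ and $\sigma'$ be the two chambers adjacent to a facet $F$, and suppose that $e_\sigma\ne e_{\sigma'}$. Choose $\mu$ deep in $\sigma$ with $e_\sigma(\mu)\ne e_{\sigma'}(\mu)$, and $\nu$ such that $\nu$ and $\mu+\nu$ are deep in $\sigma'$. The right hand side of (\ref{equ:cocycle}) is non zero. So there is a path of type $(\mu,\beta)$ starting in $\sigma'$. Its velocities lie in $\sigma$, so it stays in the convex cone $\sigma\cup F\cup\sigma'$, and its corners lie on $F$. The changes of velocity are then proportional to each other, hence to their sum $\beta$. We conclude that $F\subset\beta^\perp$ and that $F$ is not inert.

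Therefore $e_\sigma$ only depends on the side of $\beta^\perp$ which contains $\sigma$. Call the two forms $e_+$ and $e_-$. Since $\omega(\beta,\beta)=0$, (\ref{equ:linear}) gives $e(\mu)=e_\pm(\mu)$ whenever $\pm\omega(\beta,\mu)\ge0$.

\smallskip\noindent\textbf{Conclusion.}
Suppose that $\beta$ is not a multiple of any $\epsilon_j$. Since $\beta\in\beta^\perp$, there is an inert facet, so $e_+=e_-$. Then $e$ is additive and vanishes on the partitions with one part, so $e=0$.

Suppose that $\beta=r\epsilon_j$. By (\ref{equ:cocycle}), Proposition \ref{pro:ring} and Lemma \ref{lem:b}, $e$ vanishes on $(j+1,j-1)$. Now $e$ is additive on each of the two submonoids of $\cP$ defined by $m_{j-1}\ge m_{j+1}$ and by $m_{j-1}\le m_{j+1}$. Each of them is generated by $(j+1,j-1)$ and by partitions with one part. Again $e=0$, which is a contradiction.
\end{proof}

Define $H_k\in\Lambda$ by (\ref{equ:hankel}), with $H_0=H_{-1}=1$. Expanding along the last row gives
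\begin{equation}\label{equ:H}
H_k\in p_kH_{k-2}+\Z[p_1,\dots,p_{k-1}].
\end{equation}

\begin{lemm}\label{lem:hankel}
We have $C_{\eta_k}=H_k$ for all $k$.
\end{lemm}
\begin{proof}
This is clear for $k\le2$. Assume it up to $k+1$, with $k\ge1$, and take $N\ge k+2$. The vector $v$ in (B) is a partition, and $\iota$ is injective by Proposition \ref{pro:comparison}. So (B) gives
$$H_k\,C_v=C_{\eta_{k+2}}H_{k-1}^2+H_{k+1}^2H_{k-2}\ .$$
For $f=1$ and $g=\sum_{i\ge1}p_iy^i$, reordering the rows gives $\Delta_j=(-1)^{j\lfloor j/2\rfloor}H_{j-1}$. This sign has period $4$. So by Lemma \ref{lem:hurwitz}, $H_k$ divides $H_{k+2}H_{k-1}^2+H_{k+1}^2H_{k-2}$.

By (\ref{equ:H}), a common factor of $H_k$ and $H_{k-1}$ divides $H_{k-2}$, so these two polynomials are coprime by induction. Hence $H_k$ divides $C_{\eta_{k+2}}-H_{k+2}$. By homogeneity for the weight and for the length, the quotient is a constant times $p_{k+2}$. The monomial $p_{\eta_{k+2}}$ has coefficient $1$ in each of $C_{\eta_{k+2}}$, $H_{k+2}$ and $p_{k+2}H_k$, so the constant is zero.
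\end{proof}

\begin{theo}\label{theo:main}
Let $\nu$ be a partition and $N\ge\max(\nu_1,3)$. The theta function $\vartheta_\nu$ is a Laurent polynomial. The substitution $X^{\eta_k}=H_k$ turns it into a polynomial
$$\Theta_\nu=\sum_\rho\theta_{\nu\rho}\,p_\rho\in\Z[p_1,p_2,\dots]$$
independent of $N$, and we have the equality of cycles $C_\nu=\Theta_\nu$ on $S_0^{[|\nu|]}$.
\end{theo}
\begin{proof}
By (\ref{equ:H}), each $p_k$ is a Laurent polynomial in $H_1,\dots,H_k$. So $C_\nu$ is a Laurent polynomial in $H_1,\dots,H_N$. Apply $\iota$. By Proposition \ref{pro:comparison}, Lemma \ref{lem:hankel} and (B), we have $\iota(H_k)=X^{\eta_k}$ and $\iota(C_\nu)=\vartheta_\nu$.
\end{proof}

Only partitions $\rho$ with the same weight and length as $\nu$ occur in $\Theta_\nu$. Proposition \ref{pro:comparison} also gives $a=b$: the multiplicities in a collision of two cells are the numbers of pairs of broken lines in (A).

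\begin{exem}
If $m_k(\nu)\ge m_{k+2}(\nu)$ for all $k$, then $C_\nu=\prod_kH_k^{m_k-m_{k+2}}$ by (B). For instance $C_{(3,1)}=p_3p_1-p_2^2$. One mutation gives
$$C_{(4,1,1)}=(H_4H_1^2+H_3^2)/H_2=p_4p_1^2-2p_3p_2p_1+p_2^3\ .$$
We have $C_\nu=p_\nu$ if and only if the parts of $\nu$ differ by at most one. Indeed, in that case Lemma \ref{lem:fibers} allows no other term in $p_\nu$. If $\nu$ has two parts with $a-b\ge2$, then $p_ap_b\ne C_{(a,b)}$ by the proof of Proposition \ref{pro:ring}, and $p_\nu\ne C_\nu$ by positivity of the structure constants.
\end{exem}

\section{Base change formulas}\label{sec:base}

We now use equivariant Chow groups with rational coefficients. Embed $S$ in $\p^2$. Let $L$ be the closure of the line $y=0$, let $L'$ be the line at infinity, and let $O'=L\cap L'$. Then $[L']=[L]+V$. We identify $\p^2\setminus L$ with an affine plane through the coordinates $(1/y,x/y)$, so that its vertical lines are the lines through $O'$.

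For $|\lambda|+|\mu|+|\nu|=n$, consider the subschemes $z\amalg z'\amalg z''$, where $z\in ES^\circ_\lambda$ lies in $\p^2\setminus L$, $z'$ is supported on $L\setminus\{O\}$ and has type $\mu$ for a local equation of $L$, and $z''\in C^\circ_\nu$. These cells pave $(\p^2)^{[n]}$. Their closures $ES_{\lambda,\mu,\nu}$ have dimension $n+l(\lambda)-l(\nu)$, and their classes form a basis of $A_T^*((\p^2)^{[n]})$.

For $\alpha\in A_T^*(\p^2)$, the operator $q_k(\alpha)$ adds a punctual scheme of length $k$ whose support is constrained by $\alpha$. The operator $q_k$ of \cite{CE} is the restriction of $q_k(1)$ to the affine plane, and $\nak(\rho)=\prod_iq_{\rho_i}$. Here and below, a polynomial in the operators stands for its value on the vacuum.

\subsection{Correspondences with marked points}

Let $k=(k_1,\dots,k_r)$ be positive integers with sum $n$. Consider the set of $(o_1,\dots,o_r,z)\in(\p^2)^r\times(\p^2)^{[n]}$ such that $z$ has cycle $\sum k_io_i$. By \cite{Br}, the part where the $o_i$ are distinct is irreducible of dimension $n+r$, and the rest has smaller dimension. Let $\Gamma_k$ be the closure of the first part, as in \cite{dCM}.

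Equivariant Chow groups vanish above the dimension of the variety. So a class of dimension $n+r$ supported on the above set equals $[\Gamma_k]$ as soon as it does over the locus of distinct points. Applying this to compositions of correspondences, we obtain two facts.
\begin{itemize}
\item[(C)] The correspondence $\Gamma_k$ sends $\alpha_1\times\dots\times\alpha_r$ to $\prod_iq_{k_i}(\alpha_i)$.
\item[(D)] The closure of the graph of the disjoint union $\prod_i(\p^2)^{[n_i]}\dashrightarrow(\p^2)^{[\sum n_i]}$ sends an exterior product of polynomials in the $q_k(\alpha)$ to their product.
\end{itemize}

Let $\Gamma^L_k\subset L^r\times(\p^2)^{[n]}$ be the closure of the part of $\Gamma_k$ where the $o_i$ are distinct points of $L$. It is irreducible of dimension $n$. Let $j:L\to\p^2$ be the inclusion.

\begin{lemm}\label{lem:marked}
For $\alpha_1,\dots,\alpha_r\in A_T^*(L)$, the correspondence $\Gamma_k^L$ sends $\alpha_1\times\dots\times\alpha_r$ to
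\begin{equation}\label{equ:mobius}
\sum_\pi\ \prod_{J\in\pi}(-1)^{|J|-1}(|J|-1)!\ q_{k_J}(j_*\alpha_J)\ ,
\end{equation}
where $\pi$ runs through the set partitions of $\{1,\dots,r\}$, $k_J=\sum_{i\in J}k_i$ and $\alpha_J=\prod_{i\in J}\alpha_i$.
\end{lemm}
\begin{proof}
The part of $\Gamma_k$ above $L^r$ lies in the union of the varieties $\Gamma^L_{(k_J)_{J\in\pi}}$, embedded by the partial diagonals. They have dimension $n$, so the intersection is proper. Near a general point of such a variety, $\Gamma_k$ is a product indexed by the blocks of $\pi$. So the intersection multiplicity is a product over the blocks. The factor for $J$ is the coefficient of the closure of $W_{(k_J)}$ in the cycle $\prod_{i\in J}q_{k_i}(L)$.

By Nakajima's theorem (\cite[Chapter 9]{Na1}, \cite[Section 4]{Na2}), this is the coefficient of the monomial symmetric function of $(k_J)$ in a product of power sums, which is $1$. Hence by (C),
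$$\prod_iq_{k_i}(j_*\alpha_i)=\sum_\pi\Gamma^L_{(k_J)_{J\in\pi}}\big((\alpha_J)_{J\in\pi}\big).$$
M\"obius inversion on the lattice of set partitions gives the lemma.
\end{proof}

\begin{defi}
For partitions $\mu$ and $\rho$, let $\mon(\mu,\rho)$ be the polynomial (\ref{equ:mobius}) in which $k$ lists the parts of $\mu$ and of $\rho$, with $\alpha_i=1$ for the parts of $\mu$ and $\alpha_i=[O]$ for the parts of $\rho$. Thus $j_*\alpha_J$ is $[L]$ if $J$ contains no part of $\rho$, and $(-U)^{e-1}[O]$ if it contains $e\ge1$ of them. For $k\ge1$, let
$$\col(k)=\frac1V\sum_{|\kappa|=k}\frac{(-1)^{k-l(\kappa)}}{z_\kappa}\Big(\prod_i\big(q_{\kappa_i}(L)+Vq_{\kappa_i}(1)\big)-\prod_iq_{\kappa_i}(L)\Big).$$
\end{defi}

\begin{lemm}\label{lem:col}
The variety $K_k\subset(\p^2)^{[k]}$ of subschemes contained in a line through $O'$ has class $\col(k)$.
\end{lemm}
\begin{proof}
This variety is the birational image of the relative Hilbert scheme of the pencil of lines through $O'$. On this pencil, the classes of the points $L'$ and $L$ differ by $V$. Hence $V[K_k]=[L'^{[k]}]-[L^{[k]}]$. Lemma \ref{lem:marked} for the sequence $(1,\dots,1)$ gives
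$$[L^{[k]}]=\sum_{|\kappa|=k}(-1)^{k-l(\kappa)}z_\kappa^{-1}\prod_iq_{\kappa_i}(L),$$
and the same holds for $L'$. We can divide by $V$ since the Chow ring is free over $\Q[U,V]$.
\end{proof}

\subsection{The classes of the cells}

\begin{theo}\label{theo:P2}
For all partitions $\lambda,\mu,\nu$ of total weight $n$, we have in $A_T^*((\p^2)^{[n]})$
$$[ES_{\lambda,\mu,\nu}]=\frac1{u_\lambda u_\mu}\ \prod_i\col(\lambda_i)\ \sum_\rho\theta_{\nu\rho}\,\mon(\mu,\rho)\ ,$$
where the $\theta_{\nu\rho}$ are the coefficients of the theta function in Theorem \ref{theo:main}.
\end{theo}
\begin{proof}
Suppose first that $\lambda=\emptyset$. By Lemma \ref{lem:marked}, $\mon(\mu,\rho)$ is the pushforward of the intersection of $\Gamma^L_k$ with the locus where the points indexed by $\rho$ equal $O$. By Lemma \ref{lem:fibers}, applied in affine charts, the fibers of $\Gamma_k^L\to L^r$ all have the same dimension. So this intersection is proper and its components dominate $L^{l(\mu)}$. Above distinct points of $L\setminus\{O\}$, it is the product of the punctual Hilbert schemes at these points with the cycle $p_\rho$. Writing $p_\rho=\sum_\nu n_{\rho\nu}C_\nu$, we get
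$$\mon(\mu,\rho)=u_\mu\sum_\nu n_{\rho\nu}\,[ES_{\emptyset,\mu,\nu}]\ .$$
By Theorem \ref{theo:main}, the matrix $(\theta_{\nu\rho})$ is the inverse of $(n_{\rho\nu})$. This proves the formula for $\lambda=\emptyset$.

In general, put $l=l(\lambda)$ and apply the correspondence of (D) to $K_{\lambda_1}\times\dots\times K_{\lambda_l}\times ES_{\emptyset,\mu,\nu}$. By Lemma \ref{lem:col}, the result is $u_\lambda$ times the right hand side of the formula. The tuples of disjoint subschemes contribute $u_\lambda[ES_{\lambda,\mu,\nu}]$. The remainder is supported on the set $\Sigma$ of subschemes $z$ which correspond to a non disjoint tuple. It suffices to show that $\dim\Sigma<n+l-l(\nu)$.

Such a $z$ contains each member of the tuple, and its cycle is the sum of their cycles. So it is supported on $L\cup L_1\cup\dots\cup L_l$, where $L_i$ is a line through $O'$ containing the $i$-th member, and its component at $O$ satisfies $d_1\ge l(\nu)$. Fix the lines. A punctual scheme of length $e$ whose support moves on them depends on $e$ parameters. It depends on $e-1$ parameters if it is supported at $O'$, and on $e-d_1$ parameters if it is supported at $O$ with $d_1$ given. So $z$ moves in dimension at most $n-l(\nu)$, and in smaller dimension if it contains $O'$.

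If the tuple is not disjoint, then either $z$ contains $O'$, or two of the lines $L,L_1,\dots,L_l$ coincide. In the second case the lines depend on at most $l-1$ parameters. The bound on $\dim\Sigma$ follows.
\end{proof}

Take $\mu=\nu=\emptyset$ and restrict to $\p^2\setminus L$, where $q_k(L)=0$. Let $U'=-V$ be the weight of the first coordinate $1/y$. Then $\col(k)$ becomes $(-1)^{k+1}\sum_{|\kappa|=k}z_\kappa^{-1}U'^{\,l(\kappa)-1}\nak(\kappa)$, and we recover the expansion of $[ES_\lambda]$ in \cite[Section 6.2]{CE}. The opposite case $\lambda=\mu=\emptyset$ is the following.

\begin{coro}\label{coro:punctual}
Let $\nu$ be a partition of weight $n$ and length $l$. In $A_T^*(S^{[n]})$ we have
$$[C_\nu]=U^{l}\sum_\rho\theta_{\nu\rho}\sum_\pi V^{|\pi|}\Big(\prod_{J\in\pi}(|J|-1)!\Big)\,\nak\big((\rho_J)_{J\in\pi}\big),$$
where $\pi$ runs through the set partitions of $\{1,\dots,l\}$ and $|\pi|$ is the number of blocks. In the classical Chow ring of $(\p^2)^{[n]}$ we have
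$$[C_\nu]=\Theta_\nu\big(q_1(O),q_2(O),\dots\big).$$
\end{coro}
\begin{proof}
By Theorem \ref{theo:P2}, $[C_\nu]=\sum_\rho\theta_{\nu\rho}\mon(\emptyset,\rho)$. On $S$ we have $[O]=UV$, which gives the first formula. For $U=V=0$, only the set partition into singletons contributes to $\mon(\emptyset,\rho)$, which gives the second.
\end{proof}

\end{document}
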